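\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\MD}{\textsf{MD}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Xcan}{\mathcal{X}^{\mathrm{can}}}
\newcommand{\Jirr}{J_{\mathrm{irr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
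\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The characterisation of Mori dream stacks]{A short proof of the characterisation of Mori dream stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hochenegger and Martinengo that characterises Mori dream stacks and Mori dream quotient stacks.
Division with remainder for divisors shows that the Cox ring of a smooth Deligne-Mumford stack arises from that of its coarse moduli space by adjoining roots.
Both finite generation and the root constructions can be read off from this presentation, without any structure theory of orbifolds or gerbes.
Two hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
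\tableofcontents

\section*{Introduction}

In \cite{HM}, Andreas Hochenegger and Elena Martinengo carry the Mori dream spaces of Yi Hu and Se\'an Keel \cite{HK} over to smooth Deligne-Mumford stacks.
They distinguish between \emph{\MD-stacks}, whose Cox ring $\RR(\XX)$ is finitely generated, and \emph{\MD-quotient stacks}, which in addition can be recovered as the quotient of an open subset $\Spec\RR(\XX)\setminus V(\Jirr)$ by $\Hom(\Pic(\XX),\kk^*)$.
Their main theorem describes both classes in terms of the coarse moduli space $X$ and its canonical stack $\Xcan$.
We prove it in the following form; all definitions are recalled in Section~\ref{sec:prelim}.

\begin{maintheorem}[Corollary \ref{cor:md} and Theorem \ref{thm:quot}]
Let $\XX$ be a smooth Deligne-Mumford stack with coarse moduli space $X$.
\begin{enumerate}
\item $\XX$ is an \MD-stack if and only if $X$ is an \MD-space.
\item $\XX$ is an \MD-quotient stack if and only if $X$ is an \MD-space, the variety $\Spec\RR(X)\setminus V(\Jirr)$ is smooth, and $\XX$ arises from $\Xcan$ by taking roots of simple normal crossing divisors and of line bundles.
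\end{enumerate}
\end{maintheorem}

In \cite{HM}, the ``if'' part of (1) is proved for stacks with abelian generic stabiliser and simple normal crossing ramification divisor. We need neither assumption.

The proof in \cite{HM} first determines the structure of the stack.
By rigidification, $\XX$ is a gerbe over an orbifold, and by a theorem of Anton Geraschenko and Matthew Satriano (see \cite{GS-bottom}) this orbifold is a root stack over $\Xcan$.
The Picard group and the Cox ring are then followed through each layer, using the Leray spectral sequence and results of Charles Cadman \cite{Cadman}.
In the later work \cite{HM2}, complemented by \cite{HMT} with Fabio Tonini, the description by roots is proved again, also for singular quotient stacks. There it is derived from an inductive construction that lifts maps of Mori dream spaces to their Cox rings.

We compute the Cox ring first.
Let $\DD_1,\dots,\DD_l$ be the prime divisors along which $\XX\to X$ ramifies, with multiplicities $r_1,\dots,r_l$.
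Every effective divisor on $\XX$ is the pullback of an effective divisor on $X$ plus a remainder $\sum k_i\DD_i$ with $0\le k_i<r_i$.
In terms of sections, this says that
\begin{equation}\label{eq:intro}\tag{$*$}
\RR(\XX)=\RR(X)[t_1,\dots,t_l]/(t_1^{r_1}-s_1,\dots,t_l^{r_l}-s_l),
\end{equation}
whatever the stabilisers of $\XX$ and the singularities of the $\DD_i$ may be.
Part (1) follows at once.
If $\XX$ is an \MD-quotient stack, the same equations display it as a root stack, and their Jacobian matrix gives the normal crossings.
For the converse in (2) no further Cox ring has to be computed. An \MD-stack is an \MD-quotient stack exactly when line bundles detect its stabilisers, and this property visibly passes to roots.

Several of the ideas have precedents.
Formula \eqref{eq:intro} is shown for root stacks in \cite[Thm.~2.9]{HM}; what shortens the proof is that it can be had directly, for every smooth $\XX$.
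The division argument is a global version of the one for semi-invariants of reflection groups, see \cite{Stanley} and the local description in \cite{GS-bottom}. The closely related Cox rings of log pairs are studied by Lukas Braun and Joaqu\'in Moraga in \cite[Sec.~3.1]{BM}.
Detecting stabilisers by bundles goes back to \cite[Lem.~2.12]{EHKV}. Its version for line bundles, together with its behaviour under roots and the use of Serre's criterion, is found in \cite[Sec.~2]{GS-torus}; see also \cite[Sec.~5]{AC}.
Lemma~\ref{lem:root} is a variant of \cite[Lem.~7.1]{FMN}, and Lemma~\ref{lem:can}, which is contained in \cite{HM}, is proved here by the usual purity argument for canonical stacks, as in \cite{FMN,GS-bottom}.
The use of the Artin--Tate lemma is taken from \cite{HM}, and chains of subgroups with cyclic quotients occur in \cite{HM2}.
We prove everything we need from this list, except for the Artin--Tate lemma.

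\subsection*{Notation and Conventions}
The ground field $\kk$ is algebraically closed of characteristic $0$, and points are $\kk$-points.
Deligne-Mumford stacks are separated and of finite type over $\kk$.
Throughout, $\XX$ is a smooth Deligne-Mumford stack and $\pi\colon\XX\to X$ is the map to its coarse moduli space.
Since \MD-spaces are varieties by definition, $X$ is understood to be a scheme, as in \cite[Thm.~3.1]{HM}; it need not be projective.
We assume that $\XX$ is connected, which is implied by each of the conditions in the Main Theorem.
For a finitely generated abelian group $A$, we write $G_A=\Hom(A,\kk^*)$ for the diagonalisable group with character group $A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stacks}\label{sec:stacks}

We use two standard results on stacks.

\begin{proposition}[{\cite{KM}, \cite[Lem.~2.2.3 and 2.3.4]{AV}}]\label{prop:coarse}
The map $\pi$ is a proper, quasi-finite homeomorphism, $\pi_*\OO_\XX=\OO_X$, and $\pi_*$ is exact on quasi-coherent sheaves.
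\'Etale locally, $X$ is the quotient of a smooth variety by a finite group; so it is normal with quotient singularities.
\end{proposition}

\begin{proposition}[{\cite[Thm.~2.2.5]{Conrad}; Serre's criterion, \cite[Sec.~3]{Alper}}]\label{prop:serre}
A Deligne-Mumford stack whose points have trivial stabilisers is an algebraic space.
If, in addition, $H^0$ is exact on its quasi-coherent sheaves, then it is an affine scheme.
\end{proposition}

Removing a closed subset of codimension at least $2$ from a smooth stack does not change its divisors, its line bundles or their sections.
Restricting to the smooth locus $U$ of $X$, we can therefore pull back Weil divisors along $\pi$, and we get a homomorphism
\[
\pi^*\colon \Cl(X)=\Pic(U)\longrightarrow\Pic(\pi^{-1}U)=\Pic(\XX).
\]
By the projection formula, $\pi^*$ is fully faithful on line bundles on $U$. In particular this homomorphism is injective, and we regard $\Cl(X)$ as a subgroup of $\Pic(\XX)$.

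The prime divisors $D$ of $X$ correspond bijectively to the prime divisors $\DD=\pi^{-1}(D)_{\mathrm{red}}$ of $\XX$, and $\pi^*D=r\DD$ for some $r\ge1$.
By generic smoothness, $r=1$ with finitely many exceptions. We denote these by
\[
\pi^*D_i=r_i\DD_i,\qquad r_i\geq2,\quad i=1,\dots,l.
\]

The \emph{canonical stack} $\Xcan$ is the smooth Deligne-Mumford stack with coarse moduli space $X$ such that $\Xcan\to X$ is an isomorphism outside a closed subset of codimension at least $2$; see \cite[Sec.~4]{FMN}.

\subsection{Cox rings and Mori dream stacks}\label{sec:cox}

Suppose that $H^0(\XX,\OO_\XX^*)=\kk^*$ and that $\Pic(\XX)$ is finitely generated.
A \emph{Cox sheaf} is a graded $\OO_\XX$-algebra $\overline\RR=\bigoplus_{a\in\Pic(\XX)}\LL_a$, where $\LL_a$ is a line bundle of class $a$, $\LL_0=\OO_\XX$, and the multiplication maps $\LL_a\otimes\LL_b\to\LL_{a+b}$ are isomorphisms.
It exists and is unique up to isomorphism; see \cite{HMT}.
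The \emph{Cox ring} is $\RR(\XX)=H^0(\XX,\overline\RR)$.
The Cox ring $\RR(X)$ of the normal variety $X$ is that of its smooth locus, graded by $\Cl(X)$.

Every effective divisor on $\XX$ is the divisor of a non-zero homogeneous element of $\RR(\XX)$.
Such elements $g,h$ are not zero divisors, and $h$ divides $g$ if $\divi h\le\divi g$.

\begin{definition}
The smooth stack $\XX$ is an \emph{\MD-stack} if $H^0(\XX,\OO_\XX^*)=\kk^*$ and both the group $\Pic(\XX)$ and the $\kk$-algebra $\RR(\XX)$ are finitely generated.
A normal variety $X$ with quotient singularities is an \emph{\MD-space} if $H^0(X,\OO_X^*)=\kk^*$ and both $\Cl(X)$ and $\RR(X)$ are finitely generated.
\end{definition}

Fix a set $F$ of sections of line bundles on $X$ whose non-vanishing loci $X_f$ are affine and cover $X$.
We view them as homogeneous elements of $\RR(X)$ and of $\RR(\XX)$.
In either ring, the \emph{irrelevant ideal} $\Jirr$ is the radical of the ideal generated by $F$. We put
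\[
Z(X)=\Spec\RR(X)\setminus V(\Jirr),\qquad Z(\XX)=\Spec\RR(\XX)\setminus V(\Jirr).
\]

\begin{definition}
An \MD-stack $\XX$ is an \emph{\MD-quotient stack} if it is isomorphic to $[Z(\XX)/G_{\Pic(\XX)}]$.
\end{definition}

The relative spectrum $\TT=\Spec_\XX\overline\RR$ is a $G_{\Pic(\XX)}$-torsor over $\XX$. So it is a smooth Deligne-Mumford stack, and its ring of functions is $\RR(\XX)$.
Let $p\colon\TT\to X$ be the projection.
For $f\in F$, the open substack $p^{-1}(X_f)$ is the locus where the function $f$ does not vanish, hence
\[
H^0(p^{-1}(X_f),\OO_\TT)=\RR(\XX)[f^{-1}].
\]
The spectra of these rings cover $Z(\XX)$. Thus $Z(\XX)=\Spec_Xp_*\OO_\TT$, and there is a natural equivariant map
\[
q\colon\TT\longrightarrow Z(\XX),
\]
which is an isomorphism over any open subset of $X$ over which $p$ is affine.

\begin{remark}
This description shows that $Z(\XX)$ does not depend on $F$; neither does $Z(X)$, which equals $Z(\Xcan)$.
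In \cite{HM}, $F$ consists of the sections of a (sufficiently high power of an) ample line bundle.
A set $F$ exists even without such a bundle, because $X$ is $\QQ$-factorial and the complement of a non-empty affine open subset is the support of an effective divisor.
\end{remark}

\subsection{Root constructions}

A line bundle on a stack $\YY$ is a map $\YY\to\BB\Gm$, and an effective Cartier divisor gives a map $\YY\to[\AA^1/\Gm]$.
Their \emph{$r$-th roots} are the fibre products
\[
\YY\times_{\BB\Gm}\BB\Gm\qquad\text{and}\qquad\YY\times_{[\AA^1/\Gm]}[\AA^1/\Gm]
\]
along the $r$-th power maps; see \cite{Cadman}.
The second projection defines the \emph{tautological line bundle} on the root.
Roots of several divisors are taken one after the other, each divisor being pulled back to the previous root.
Divisors on a smooth stack are \emph{simple normal crossing} if, at every point of a smooth atlas, the local equations of those passing through the point have linearly independent differentials.

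\begin{lemma}\label{lem:root}
Let $A\subset A'=A+\ZZ d$ be finitely generated abelian groups such that $d$ has finite order $r$ in $A'/A$.
Let $G_A$ act on a scheme $W$, and let $G_{A'}$ act on $W$ through $G_A$.
\begin{enumerate}
\item The stack $[W/G_{A'}]$ is the $r$-th root of a line bundle on $[W/G_A]$.
\item Let $s$ be a function on $W$ which is homogeneous of degree $rd$ and not a zero divisor, and let $W'=\{t^r=s\}\subset W\times\AA^1$ with $\deg t=d$. Then $[W'/G_{A'}]$ is the $r$-th root of the divisor $\{s=0\}$ on $[W/G_A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A'=(A\oplus\ZZ)/\ZZ(rd,-r)$, we have $G_{A'}=G_A\times_{\Gm}\Gm$, formed with the character $rd$ and the $r$-th power.
It follows that $\BB G_{A'}=\BB G_A\times_{\BB\Gm}\BB\Gm$.
Indeed, every object of the right hand side is locally trivial, as units have $r$-th roots \'etale locally, and the trivial object has automorphism group $G_{A'}$.

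Let $V$ be a point in case (1). In case (2) let $V=\AA^1$, so that $W'=W\times_VV$, formed with $s$ and the $r$-th power.
In both cases the natural map
\[
[(W\times_VV)/G_{A'}]\longrightarrow[W/G_A]\times_{[V/\Gm]}[V/\Gm]
\]
lies over $\BB G_{A'}$, and its base change to the atlas $\Spec\kk\to\BB G_{A'}$ is the identity of $W\times_VV$. So it is an isomorphism.
\end{proof}

\section{Characterisation of Mori dream stacks}

In this section, we compare the Picard group and the Cox ring of $\XX$ with the class group and the Cox ring of $X$.

\begin{lemma}\label{lem:index}
The subgroup $\Cl(X)$ has finite index in $\Pic(\XX)$.
\end{lemma}

\begin{proof}
Choose a point $x$ of $\XX$, let $\Gamma$ be its stabiliser and $\iota\colon\BB\Gamma\to\XX$ the corresponding closed immersion.
As $\Gamma$ is finite, the line bundles $\LL$ on whose fibre at $x$ it acts trivially form a subgroup of finite index in $\Pic(\XX)$.
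For such an $\LL$, exactness of $\pi_*$ shows that $\pi_*\LL$ surjects onto the non-zero sheaf $\pi_*\iota_*\iota^*\LL$.
So $\LL$ has a non-zero section on some open substack, and hence is the line bundle of a divisor.
Modulo $\Cl(X)$, the classes of divisors form a finite group, since they are generated by the $[\DD_i]$ and $r_i[\DD_i]\in\Cl(X)$.
\end{proof}

Thus $\Pic(\XX)$ is finitely generated if and only if $\Cl(X)$ is. Moreover, $\XX$ and $X$ have the same invertible functions, as $\pi_*\OO_\XX=\OO_X$.

\begin{theorem}\label{thm:cox}
Suppose that $H^0(X,\OO_X^*)=\kk^*$ and that $\Cl(X)$ is finitely generated.
Choose homogeneous elements $z_i\in\RR(\XX)$ with $\divi z_i=\DD_i$, and put $d_i=\deg z_i$ and $s_i=z_i^{r_i}$.
\begin{enumerate}
\item $\RR(X)$ is the part of $\RR(\XX)$ with degrees in $\Cl(X)$, and $s_i$ is an element of $\RR(X)$ with divisor $D_i$.
\item For integers $k_i$, the class $\sum k_id_i$ lies in $\Cl(X)$ if and only if $r_i$ divides $k_i$ for all $i$.
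\item The monomials $z^k=z_1^{k_1}\cdots z_l^{k_l}$ with $0\le k_i<r_i$ form a basis of $\RR(\XX)$ over $\RR(X)$. In other words, $t_i\mapsto z_i$ gives an isomorphism
\[
\RR(X)[t_1,\dots,t_l]/(t_1^{r_1}-s_1,\dots,t_l^{r_l}-s_l)\cong\RR(\XX).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Over the smooth locus $U$ of $X$, the $\LL_a$ with $a\in\Cl(X)$ are pullbacks of line bundles. Their multiplication maps are pullbacks too, as $\pi^*$ is fully faithful.
So over $U$ the algebra $\bigoplus_{a\in\Cl(X)}\LL_a$ is the pullback of a Cox sheaf of $U$, and the two have the same global sections.
Under this identification, the divisor on $\XX$ of a non-zero homogeneous element of $\RR(X)$ is the pullback of its divisor on $X$. Since $s_i$ has the divisor $r_i\DD_i=\pi^*D_i$ on $\XX$, the claim about $s_i$ follows.

(2) As $r_id_i\in\Cl(X)$, we may assume $0\le k_i<r_i$.
If $\sum k_id_i\in\Cl(X)$, then $z^k\in\RR(X)$ by (1). So $\sum k_i\DD_i$ is a pullback, which forces all $k_i$ to vanish.

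(3) Let $g\in\RR(\XX)$ be non-zero and homogeneous. Dividing its order along $\DD_i$ by $r_i$, we write
\[
\divi g=\pi^*E+\sum_ik_i\DD_i\qquad\text{with $E\ge0$ and $0\le k_i<r_i$.}
\]
Then $g=hz^k$, where $h$ has degree $[E]\in\Cl(X)$, that is, $h\in\RR(X)$.
So the monomials generate.
They are linearly independent, because they are not zero divisors and, by (2), their degrees lie in distinct cosets of $\Cl(X)$.
\end{proof}

\begin{corollary}\label{cor:md}
The stack $\XX$ is an \MD-stack if and only if $X$ is an \MD-space.
\end{corollary}

\begin{proof}
We have seen that $X$ is normal with quotient singularities, and that the conditions on invertible functions and on the grading groups are equivalent for $\XX$ and $X$.
If they hold, $\RR(\XX)$ is a finite module over its subalgebra $\RR(X)$ by Theorem~\ref{thm:cox}.
So if $\RR(X)$ is a finitely generated $\kk$-algebra, then so is $\RR(\XX)$.
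The converse is the Artin--Tate lemma \cite[Prop.~7.8]{AM}: if a finitely generated $\kk$-algebra is a finite module over a subalgebra, then the subalgebra is finitely generated.
\end{proof}

\section{Characterisation of Mori dream quotient stacks}

We start with a criterion for an \MD-stack to be an \MD-quotient stack.
We say that \emph{line bundles detect the stabilisers} of a stack if every non-trivial automorphism of a point acts non-trivially on the fibre of some line bundle.

\begin{lemma}\label{lem:criterion}
For an \MD-stack $\XX$, the following are equivalent:
\begin{enumerate}
\item $\XX$ is an \MD-quotient stack;
\item line bundles detect the stabilisers of $\XX$;
\item the points of the torsor $\TT$ have trivial stabilisers.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=G_{\Pic(\XX)}$.
The stabilisers of $[Z(\XX)/G]$ are subgroups of $G$. The characters of $G$ separate its elements and define line bundles on the quotient. So (1) implies (2).

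An automorphism of a point of $\TT$ over $x\in\XX(\kk)$ is an automorphism of $x$ that acts trivially on the fibre of every $\LL_a$. So (2) implies (3).

Assume (3). Since $\TT\to\XX$ is affine and $\pi_*$ is exact, $H^0$ is exact on quasi-coherent sheaves on $p^{-1}(X_f)$ for each $f\in F$.
By Proposition~\ref{prop:serre}, $p^{-1}(X_f)$ is an affine scheme.
Hence $q\colon\TT\to Z(\XX)$ is an isomorphism, and $\XX=[\TT/G]=[Z(\XX)/G]$.
\end{proof}

\begin{lemma}\label{lem:can}
If $X$ is an \MD-space and $Z(X)$ is smooth, then $\Xcan$ is the \MD-quotient stack $[Z(X)/G_{\Cl(X)}]$.
\end{lemma}

\begin{proof}
The stack $\Xcan$ and the variety $X$ share an open subset $U$ whose complement has codimension at least $2$.
So $\Pic(\Xcan)=\Cl(X)$ and $\RR(\Xcan)=\RR(X)$, and $\Xcan$ is an \MD-stack with $Z(\Xcan)=Z(X)$.
We check condition (3) of Lemma~\ref{lem:criterion} for the torsor $\TT$ over $\Xcan$.

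The map $q\colon\TT\to Z(X)$ has smooth source and target, and it is an isomorphism over $U$.
As $\TT\to\Xcan$ is flat, the complement of $p^{-1}(U)$ in $\TT$ has codimension at least $2$.
The Jacobian determinant of $q$ therefore vanishes on no divisor, hence nowhere, and $q$ is \'etale.
So the inertia stack of $\TT$, being a base change of the diagonal of $q$, is \'etale over $\TT$.
It is also finite over $\TT$, because $\TT$ is separated. Its degree is $1$ over the dense open subscheme $p^{-1}(U)$, hence everywhere.
\end{proof}

\begin{theorem}\label{thm:quot}
The stack $\XX$ is an \MD-quotient stack if and only if $X$ is an \MD-space, $Z(X)$ is smooth, and $\XX$ arises from $\Xcan$ by taking roots of simple normal crossing divisors and of line bundles.
\end{theorem}

\begin{proof}
Suppose that the three conditions hold.
By Lemmas~\ref{lem:can} and~\ref{lem:criterion}, line bundles detect the stabilisers of $\Xcan$.
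This property passes from a stack $\YY$ to any root $\YY'\to\YY$: as $\YY'$ is a fibre product, an automorphism of one of its points is determined by its image in $\YY$ and its action on the tautological line bundle.
So line bundles detect the stabilisers of $\XX$.
By Corollary~\ref{cor:md} and Lemma~\ref{lem:criterion}, $\XX$ is an \MD-quotient stack.

Conversely, let $\XX$ be an \MD-quotient stack. Then $X$ is an \MD-space by Corollary~\ref{cor:md}, and $Z(\XX)$ is smooth, being a torsor over $\XX$ under a smooth group.
Since both irrelevant loci are cut out by $F$, Theorem~\ref{thm:cox} gives an equality of schemes
\[
Z(\XX)=\{t_1^{r_1}=s_1,\ \dots,\ t_l^{r_l}=s_l\}\subset Z(X)\times\AA^l .
\]
In particular, $Z(\XX)\to Z(X)$ is finite, flat and surjective.
Regularity descends along flat local homomorphisms of noetherian local rings \cite[Thm.~23.7]{Matsumura}, so $Z(X)$ is smooth.
By Lemma~\ref{lem:can}, it is an atlas of $\Xcan=[Z(X)/G_{\Cl(X)}]$, and $s_i$ is an equation of the prime divisor of $\Xcan$ over $D_i$.

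Take a point of $Z(X)$ and a point of $Z(\XX)$ above it.
As $Z(\XX)$ is smooth of codimension $l$ in $Z(X)\times\AA^l$, the $l$ differentials $\mathrm{d}s_i-r_it_i^{r_i-1}\mathrm{d}t_i$ of its equations are linearly independent there.
If $s_i$ vanishes at the point, then so does $t_i$, and the $i$-th differential is $\mathrm{d}s_i$ because $r_i\geq2$.
Hence the divisors $\{s_i=0\}$ on $\Xcan$ are simple normal crossing.

It remains to exhibit the roots.
Extend $d_1,\dots,d_l$ to generators $d_1,\dots,d_n$ of $\Pic(\XX)$.
For $0\le j\le n$, let $R_j$ be the part of $\RR(\XX)$ with degrees in
\[
A_j=\Cl(X)+\ZZ d_1+\dots+\ZZ d_j,
\]
and put $\XX_j=[(\Spec R_j\setminus V(F))/G_{A_j}]$. This gives a tower
\[
\XX=\XX_n\longrightarrow\dots\longrightarrow\XX_1\longrightarrow\XX_0=\Xcan .
\]
For $1\le j\le l$, Theorem~\ref{thm:cox} shows that $d_j$ has order $r_j$ modulo $A_{j-1}$ and that $R_j=R_{j-1}[t_j]/(t_j^{r_j}-s_j)$.
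By Lemma~\ref{lem:root}(2), $\XX_j$ is the $r_j$-th root of the divisor $\{s_j=0\}$ on $\XX_{j-1}$.
For $j>l$, we have $R_j=R_{j-1}=\RR(\XX)$, and $d_j$ has finite order modulo $A_{j-1}$ by Lemma~\ref{lem:index}.
By Lemma~\ref{lem:root}(1), $\XX_j$ is a root of a line bundle on $\XX_{j-1}$.
\end{proof}

\end{document}
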